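\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathsf{D}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\CC}{\operatorname{C}}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\pcd}{pcd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Notation}[Lemma]{Notation}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

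\title[Compact modules and finite generation]
{Compact modules and finite generation for cochain Differential Graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the cochain algebra of a simply connected space of finite type. Frankild and J\o rgensen proved an Auslander-Buchsbaum Equality for $R$, assuming that some non-zero compact module has bounded cohomology. They asked when this assumption holds, and for a formula for the constant in the equality.

We answer both questions for these algebras. In positive characteristic, the assumption holds if and only if the cohomology ring is finitely generated. This extends the finite generation theorem of Dwyer and Wilkerson from connected finite loop spaces to all fibrations, over such a space, whose fibre and total space have finite dimensional cohomology.

We also prove the optimal form of the Gap Theorem, and extend its bound for Bass numbers to algebras with unbounded cohomology.
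\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Frankild and J\o rgensen \cite{FJ} proved an Auslander-Buchsbaum Equality and a Gap Theorem for a simply connected cochain Differential Graded (DG) algebra $R$ over a field $k$. This paper strengthens both.

Call a DG module a {\em test module} if it is non-zero and compact and has bounded cohomology. Write $\pcd M=\sup(k\otimes^{\rm L}_RM)$. By \cite[thm.\ 4.5]{FJ}, if there is a right test module $P$, then every left test module $M$ satisfies
\[
  \pcd M=\sup M+d,\qquad\mbox{where } d=\pcd P-\sup P.
\]
In \cite[Question 4.6]{FJ} it is asked which algebras have a test module, and how $d$ can be read off from $R$.

We settle this for the motivating examples $R=\CC^*(Y;k)$, with $Y$ simply connected of finite type. Our main result, Theorem \ref{thm:exist}, says that in positive characteristic
\[
  \mbox{\em $R$ has a test module}
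  \iff
  \mbox{\em $\HH^*(Y;k)$ is a finitely generated algebra.}
\]
In characteristic zero this is false. There we show that a test module exists precisely when adjoining finitely many odd variables can make the cohomology finite dimensional. In either case Theorem \ref{thm:AB} gives
\[
  d=-\fd R,\qquad \pcd M=\fd M-\fd R
\]
for every non-zero compact $M$, bounded or not. Here $\fd M=\sup\RHom_R(k,M)$, so $\fd R$ is the formal dimension of F\'elix, Halperin, and Thomas \cite{FHTGor}.

Finite generation yields a test module by the usual Koszul construction; compare the discussion of proxy-smallness in \cite{DGI}. The work lies in the converse. The closest earlier result known to us is the theorem of Dwyer and Wilkerson \cite{DW} that the classifying space of a $p$-compact group has finitely generated cohomology. For connected $p$-compact groups, this is the case in which $k$ itself is a test module, and our proof does not use it. Later Auslander-Buchsbaum type results, such as J\o rgensen's regularity inequalities \cite{J} and Mao's equality for smooth Gorenstein algebras \cite{Mao}, have noetherian cohomology among their hypotheses.

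The Gap Theorem \cite[thm.\ 4.8]{FJ} concerns gaps of length $g\geq\amp P$ in Betti numbers. Theorem \ref{thm:gap} lowers the threshold to $\amp P-1$ and strengthens the conclusion, and both become optimal. Gaps in the Bass numbers of a bounded $R$ then have length at most $\sup R-2$. This is sharp, and improves the bound $\sup R-1$ with which \cite{FJ} answered the cochain version of a question of Avramov and Foxby. Corollary \ref{cor:Bass} extends the bound to all spaces with finitely generated cohomology.

The main result is deduced from a nilpotence theorem, Theorem \ref{thm:nil}, whose deep input is Lannes' theory \cite{La}. The case of Eilenberg-MacLane spaces is handled by an argument modelled on the use of the James filtration by Devinatz, Hopkins, and Smith \cite{DHS}. It is related to work of Riedel \cite{Ri}, who showed that a nilpotent class in a non-zero $E_\infty$-algebra over $\BF_2$ can be killed without killing the algebra, and that this fails at odd primes. We assume that all Steenrod operations on the class are nilpotent, and can then treat all primes.

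We give no existence criterion for arbitrary DG algebras. In that generality, $d$ is not even independent of $P$; see Example \ref{exa:noncomm}.

Section \ref{sec:background} fixes notation. Sections \ref{sec:construction} and \ref{sec:nil} prove the nilpotence theorem. Section \ref{sec:main} contains the main results, and Section \ref{sec:topology} translates them into statements about fibrations.

\section{Background}
\label{sec:background}

This section collects conventions and standard facts.

\begin{Setup}
\label{set:blanket}
Throughout, $k$ is a field and $R$ is a DG $k$-algebra with $R^{<0}=0$, $R^0=k$, $R^1=0$, and $\dim_k\HH^i(R)<\infty$ for all $i$. A space has {\em finite type} if its cohomology over $k$ is finite dimensional in each degree. The cochain algebra of a simply connected space of finite type is quasi-isomorphic to such an $R$; see \cite[rmk.\ 5.2]{FJ}.
\end{Setup}

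\begin{Notation}
Modules are objects of the derived category $\D(R)$. Tensor products and colimits of modules and DG algebras are derived. The numbers $\inf M$ and $\sup M$ refer to the degrees of non-zero cohomology, and $\amp M=\sup M-\inf M$. The subcategories $\D^+(R)$ and $\D^-(R)$ are given by $\inf M>-\infty$ and $\sup M<\infty$. The Betti and Bass numbers are
\[
  \beta^j(M)=\dim_k\HH^j(k\otimes_RM),\qquad
  \mu^j(M)=\dim_k\HH^j\RHom_R(k,M),
\]
and we put $\pcd M=\sup(k\otimes_RM)$ and $\fd M=\sup\RHom_R(k,M)$. A sequence has a {\em gap of length $g\geq0$ after $j$} if its terms with indices $j$ and $j+g+1$ are non-zero and those in between are zero.
\end{Notation}

\begin{Remark}
\label{rmk:FJ}
By \cite[lem.\ 1.5]{FJ}, modules which are bounded below satisfy
\begin{equation}
\label{equ:inf}
  \inf(P\otimes_RM)=\inf P+\inf M.
\end{equation}
In particular, $k\otimes_R-$ detects isomorphisms in $\D^+(R)$.

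By \cite[Construction 2.2]{FJ} and the octahedral axiom, each $M$ in $\D^+(R)$ sits in distinguished triangles
\begin{equation}
\label{equ:cells}
  M_{\leq j}\to M\to M_{>j}\to.
\end{equation}
Here $M_{\leq j}$ is an iterated extension of the modules $\Sigma^{-i}R^{(\beta^i(M))}$ with $i\leq j$. The Betti numbers of $M_{>j}$ agree with those of $M$ above $j$ and vanish otherwise. If $M\neq0$ is compact, then $M\cong M_{\leq\pcd M}$, and hence
\begin{equation}
\label{equ:orth}
  \Hom_{\D(R)}(M,X)=0\quad\mbox{if }\pcd M<\inf X.
\end{equation}
\end{Remark}

\begin{Lemma}
\label{lem:sup}
Let $N\in\D^+(R)$ and $X\in\D^-(R)$ be non-zero. Then
\[
  \sup\RHom_R(N,X)\leq\sup X-\inf N\quad\mbox{and}\quad\fd X=\sup X.
\]
If $\dim_k\HH(X)<\infty$, then $X$ is finitely built from $k$.
\end{Lemma}

\begin{proof}
Put $s=\sup X$. A complement of the cycles in $X^s$, together with $X^{>s}$, forms an acyclic submodule, so we may assume $X^{>s}=0$. By \cite[lem.\ 1.4]{FJ}, $N$ has a semi-free resolution in degrees $\geq\inf N$. This gives the inequality. A representative of a non-zero class in $\HH^s(X)$ spans a submodule $\Sigma^{-s}k$. This gives the equality, and the last claim follows by induction on $\dim_k\HH(X)$.
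\end{proof}

\begin{Remark}
\label{rmk:comm}
We call $R$ {\em commutative} if it is equivalent to an augmented $E_\infty$-algebra. Graded-commutative DG algebras and cochain algebras of pointed spaces are examples. Then $\D(R)$ is symmetric monoidal under $\otimes=\otimes_R$, and each compact $M$ is dualizable with dual $M^*=\RHom_R(M,R)$. An {\em $R$-algebra} is an $E_1$-algebra in $R$-modules; see \cite{Lu}. We use the following facts.
\begin{enumerate}
\item For an $R$-algebra $L$, the image of $\HH(R)$ in $\HH(L)$ is graded central. A sequential colimit of non-zero algebras is non-zero, since otherwise the unit would vanish at a finite stage.

\item (Finite localization; \cite[sec.\ 3.3]{HPS}, \cite[sec.\ 4.8.2]{Lu}.) For compact $P$ there is an $R$-algebra $L_P$ such that a compact $M$ satisfies $L_P\otimes M=0$ if and only if $M$ is finitely built from $P$.

\item (Eilenberg-Moore \cite{EM}.) For maps $X\to Y\leftarrow X'$ of spaces of finite type with $Y$ simply connected, the cochain algebra of the homotopy pullback is $\CC^*(X)\otimes_{\CC^*(Y)}\CC^*(X')$.
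\end{enumerate}
\end{Remark}

\section{A construction}
\label{sec:construction}

This section proves the nilpotence theorem for Eilenberg-MacLane spaces, using symmetric powers of mapping cones.

\begin{Setup}
In this section and the next, $k=\BF_p$ and $K_m=K(\BF_p,m)$. By Serre and Cartan, $\HH^*(K_m)$ is freely generated by certain Steenrod operations on the fundamental class. The generators are polynomial, except that those of odd degree are exterior when $p$ is odd.

Let $S$ be the cochain algebra of a simply connected space of finite type. A class $y\in\HH^n(S)$ acts on each module $W$ by a natural morphism $y_W:W\to\Sigma^nW$. Call $W$ {\em nil} if each homogeneous class of positive degree has a power acting as zero. If $W$ is nil, then so is every $X\otimes W$. We suppress suspensions when composing morphisms.
\end{Setup}

\begin{Construction}
\label{con:U}
For $y\in\HH^{a+1}(S)$ with $a\geq1$, form the triangle
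\[
  \Sigma^{-a-1}S\xrightarrow{\,y\,}S\xrightarrow{f_y}C_y\xrightarrow{q_y}\Sigma^{-a}S.
\]
Then $k\otimes C_y$ has a basis $1,e$ with $e$ in degree $a$. For $0\leq i<p$, let $U_i$ be the summand of $C_y^{\otimes i}$ cut out by the symmetrizing idempotent. The morphisms $f_y\otimes1$ and $i\cdot(q_y\otimes1)$ induce
\[
  \iota:U_{i-1}\to U_i,\qquad\partial:U_i\to\Sigma^{-a}U_{i-1}.
\]

{\em The exterior case: $p$ and $a$ are odd.} Then $\iota:U_1\to U_2$ is an isomorphism, as one sees after applying $k\otimes-$. So $f_y\otimes C_y$ is a split monomorphism. Consequently, for each $r\geq1$, there is a morphism $C_y^{\otimes r}\to C_y$ whose composite with $f_y^{\otimes r}$ is $f_y$.

{\em The polynomial case: $p=2$ or $a$ is even.} Then $k\otimes U_i$ is the space of polynomials of degree $\leq i$ in $e$, and $\iota$ and $\partial$ become the inclusion and $d/de$. By Remark \ref{rmk:FJ}, the cone of $\iota:U_{i-1}\to U_i$ is $\Sigma^{-ia}S$. Put $U_y=U_{p-1}$. Write
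\[
  \eta:S\to U_y,\qquad q:U_y\to\Sigma^{-(p-1)a}S
\]
for $\iota^{p-1}$ and for the morphism to the cone of the last $\iota$.
\end{Construction}

The class $z$ in the next lemma plays the part of Kudo's transgression of $e^p$, but we do not need to identify it.

\begin{Lemma}
\label{lem:U}
Suppose we are in the polynomial case, and write $U=U_y$.
\begin{enumerate}
\item If $W$ is non-zero and nil, then $U\otimes W\neq0$.
\item There is a $z\in\HH^{pa+1}(S)$ with $y_U=z\cdot\eta q$.
\item The morphism $f_z\otimes U:U\to C_z\otimes U$ factors through $f_y^{\otimes p}\otimes U:U\to C_y^{\otimes p}\otimes U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) On polynomials of degree $<p$, the kernel of $d/de$ is spanned by $1$ and the cokernel by $e^{p-1}$. So the fibre of $\iota\partial:U\to\Sigma^{-a}U$ has just two non-zero Betti numbers, both $1$, in degrees $0$ and $pa+1$. By \eqref{equ:cells} this fibre is $C_b$ for some $b\in\HH^{pa+2}(S)$. If $U\otimes W=0$, then $C_b\otimes W=0$. Then $b_W$ is both invertible and nilpotent, so $W=0$.

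(2) The construction commutes with base change. We may therefore assume that $S=\CC^*(K_{a+1})$ and that $y$ is the fundamental class.

The morphism $\iota:U_{p-2}\to U$ factors through $f_y\otimes U_{p-2}$, so it is annihilated by $y$. Hence $y_U=wq$ for some $w\in\HH^{pa+1}(U)$. The categorical dimension of $U$ lies in $\HH^0(S)=k$ and can be computed after applying $k\otimes-$, so it is $p=0$. By cyclicity of the trace,
\[
  \pm qw=\operatorname{tr}(wq)=\operatorname{tr}(y_U)=y\cdot\dim U=0.
\]
Thus $w$ comes from $\HH(U_{p-2})$. It remains to see that it comes from $\HH(U_0)=\HH(S)$. For $p=2$ there is nothing to prove.

Let $p$ be odd, and put $U_{-1}=0$. For $1\leq i<p$, the morphism $\partial^{i-1}:U_i\to\Sigma^{-(i-1)a}C_y$ vanishes on $U_{i-2}$ by \eqref{equ:orth}. It induces an isomorphism from the cone of $U_{i-2}\to U_i$, as one checks after applying $k\otimes-$. So in the spectral sequence of the finite filtration $U_0\to\cdots\to U_{p-1}$, the first page is
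\[
  \HH(S)e^{p-1}\to\HH(S)e^{p-2}\to\cdots\to\HH(S)e^0,
\]
where each map is multiplication by a non-zero scalar multiple of $y$. Since $y$ is an exterior generator, its annihilator is $y\HH(S)$. The complex is therefore exact away from its two ends. It follows that $\HH(U_{p-2})$ and $\HH(U_0)$ have the same image in $\HH(U)$.

(3) Put $T=C_z\otimes U$. By (2), $y_T=\pm z_{C_z}\otimes\eta q$. Since $z$ annihilates $f_z$, the morphism $z_{C_z}$ factors through $q_z$. So $y_T$ factors through
\[
  q_z\otimes q:T\to\Sigma^{-(2p-1)a}S.
\]
Let $X$ be compact with $\pcd X<(2p-1)a$. By \eqref{equ:orth}, each morphism $X\to T$ is annihilated by $y$, and so extends along $f_y\otimes X:X\to C_y\otimes X$. For $0\leq i<p$ we have
\[
  \pcd(C_y^{\otimes i}\otimes U)=(i+p-1)a<(2p-1)a.
\]
We can therefore extend $f_z\otimes U$ in this way $p$ times.
\end{proof}

\begin{Proposition}
\label{pro:units}
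Let $W$ be non-zero and nil, and let $y_1,\ldots,y_n$ be classes of degree $\geq2$. Then
\[
  (f_{y_1}\otimes\cdots\otimes f_{y_n})^{\otimes r}\otimes W\neq0
  \quad\mbox{for all } r\geq1.
\]
\end{Proposition}

\begin{proof}
We use induction on $n$, for all $W$ and $r$ at once. For $n=0$ the claim is $1_W\neq0$. Let $n\geq1$, put $y=y_n$, and write $h:S\to X$ for $(f_{y_1}\otimes\cdots\otimes f_{y_{n-1}})^{\otimes r}$. Suppose $f_y^{\otimes r}\otimes h\otimes W=0$. We claim that
\begin{equation}
\label{equ:one}
  f_z\otimes h\otimes W'=0
\end{equation}
for some class $z$ of degree $\geq2$ and some non-zero nil $W'$.

In the exterior case, take $z=y$ and $W'=W$. In the polynomial case, we have $f_y^{\otimes p^j}\otimes h\otimes W=0$ for some $j\geq1$. Applying Lemma \ref{lem:U}(3) to one block of $p$ factors after another gives
\[
  f_z^{\otimes p^{j-1}}\otimes h\otimes(U_y\otimes W)=0.
\]
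Here $U_y\otimes W$ is non-zero by Lemma \ref{lem:U}(1), and $z$ is again in the polynomial case. After $j$ such steps we reach \eqref{equ:one}.

By \eqref{equ:one} and the triangle defining $C_z$, the morphism $h\otimes W'$ is divisible by $z$. Now $h^{\otimes t}\otimes W'$ is the composite of the morphisms $X^{\otimes i}\otimes h\otimes W'$ for $0\leq i<t$, so it is divisible by $z^t$. It is therefore zero for large $t$, contrary to the induction hypothesis.
\end{proof}

\begin{Proposition}
\label{pro:EM}
Let $S=\CC^*(K_m)$ with $m\geq2$. Let $L$ be a non-zero $S$-algebra in which every class of $\HH^{>0}(S)$ is nilpotent. Then $L\otimes_Sk\neq0$.
\end{Proposition}

\begin{proof}
We have $\HH(k\otimes_Sk)=\HH^*(K_{m-1})$ as algebras. Let $e_1,e_2,\ldots$ list the exterior generators of this algebra and the $p^j$th powers, $j\geq0$, of its polynomial generators. A basis is given by the monomials in the $e_i$ with exponents $\leq1$ for the exterior generators and $<p$ for the others. Each $e_i$ is a Steenrod operation on the fundamental class. It is hence the cohomology suspension of some $y_i\in\HH^*(K_m)$.

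Put $V_i=C_{y_i}$ in the exterior case and $V_i=U_{y_i}$ in the polynomial case. The augmentation $S\to k$ extends to $C_{y_i}\to k$, and after applying $k\otimes-$ this sends $e$ to $\pm e_i$. Using the multiplication of $k$, we obtain morphisms $V_i\to k$ and then
\[
  N_r=V_1\otimes\cdots\otimes V_r\to k.
\]
These are compatible with the morphisms $N_r\to N_{r+1}$ given by $f_{y_{r+1}}$ or $\eta$. The resulting morphism $\colim N_r\to k$ lies in $\D^+(S)$. By the description of the basis, it becomes an isomorphism after applying $k\otimes-$. So it is an isomorphism.

Suppose $L\otimes k=0$. Then the unit of $L$ vanishes in some $L\otimes N_r$, so the $L$-linear morphism $L\to L\otimes N_r$ is zero. Composing with the inclusions $U_{y_i}\to C_{y_i}^{\otimes(p-1)}$ shows that a tensor product of morphisms $f_{y_i}$ vanishes on $L$. Since $L$ is a nil module, this contradicts Proposition \ref{pro:units}.
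\end{proof}

\section{Nilpotence}
\label{sec:nil}

This section extends Proposition \ref{pro:EM} to all simply connected spaces of finite type.

\begin{Remark}
\label{rmk:Lannes}
A connected space is {\em $p$-finite} if its homotopy groups are finite $p$-groups, almost all trivial. Such a space is nilpotent and has finite type. We need two theorems, in which $V$ denotes a finite elementary abelian $p$-group.
\begin{enumerate}
\item For $Z$ connected and $p$-finite, cohomology gives a bijection from $[BV,Z]$ to the set of morphisms $\HH^*(Z)\to\HH^*(BV)$ of unstable algebras over the Steenrod algebra \cite[thm.\ 3.1.1]{La}.
\item A homogeneous element of an unstable algebra is nilpotent if it is sent to zero by every morphism of unstable algebras to every $\HH^*(BV)$; see \cite{HLS} or \cite{Sch}.
\end{enumerate}
\end{Remark}

\begin{Lemma}
\label{lem:radical}
Let $Z\to Y$ be a map of connected $p$-finite spaces with homotopy fibre $Z'$. Let $J\subseteq\HH^*(Z)$ be the ideal generated by the image of $\HH^{>0}(Y)$. If a homogeneous $u\in\HH^*(Z)$ vanishes on $Z'$, then a power of $u$ lies in $J$.
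\end{Lemma}

\begin{proof}
The quotient $\HH^*(Z)/J$ is an unstable algebra. By Remark \ref{rmk:Lannes}(1), a morphism from it to $\HH^*(BV)$ is induced by a map $BV\to Z$ whose composite to $Y$ is null-homotopic. This map lifts to $Z'$, so it annihilates $u$. Now apply Remark \ref{rmk:Lannes}(2).
\end{proof}

The next lemma is due to Milnor and Moore \cite{MM}. We include the proof because our comultiplications need not be coassociative.

\begin{Lemma}
\label{lem:MM}
Let $A$ and $B$ be connected graded-commutative algebras, equipped with counital comultiplications which are algebra morphisms. Let $A\to B$ preserve this structure and be injective on primitive elements. Then $B$ is a free $A$-module.
\end{Lemma}

\begin{proof}
A non-zero element of least degree in the kernel would be primitive, so $A\to B$ is injective. Lift a homogeneous basis of $\bar B=B/A^{>0}B$ to elements $b_\lambda$; they generate $B$ over $A$. Suppose $\sum a_\lambda b_\lambda=0$ is a non-trivial relation, and let $n$ be the largest degree of a $b_\lambda$ with $a_\lambda\neq0$. Apply $B\to B\otimes_kB\to B\otimes_k\bar B$. The component in $B\otimes_k\bar B^n$ is $\sum_{|b_\lambda|=n}a_\lambda\otimes\bar b_\lambda\neq0$, a contradiction.
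\end{proof}

\begin{Theorem}
[Nilpotence]
\label{thm:nil}
Let $Y$ be simply connected of finite type, and put $R=\CC^*(Y;\BF_p)$. Let $L$ be a non-zero $R$-algebra in which every class of $\HH^{>0}(R)$ is nilpotent. Then $L\otimes_R\BF_p\neq0$.
\end{Theorem}

\begin{proof}
{\em Step 1: Reduction.} There is a tower of simply connected $p$-finite spaces $Y_n$ under $Y$ with $R=\colim\CC^*(Y_n)$. For instance, take Postnikov sections of the Bousfield-Kan tower \cite[ch.\ III]{BK}. Then $L\otimes_Rk$ is the colimit of the algebras $L\otimes_{\CC^*(Y_n)}k$. By Remark \ref{rmk:comm}(1), we may assume that $Y$ is $p$-finite.

Now $Y$ is obtained from a point by finitely many principal fibrations with fibres $K_n$, $n\geq2$, and we use induction on their number. The case of a point is trivial. Consider a fibre sequence
\[
  G_0\to Y\to\bar Y\to K_{n+1},\qquad G_0=K_n,
\]
such that the theorem holds for $\bar Y$. By Remark \ref{rmk:comm}(3),
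\[
  L\otimes_R\CC^*(G_0)=L\otimes_{\CC^*(\bar Y)}k\neq0.
\]
The homotopy fibre of $G_0\to Y$ is $G_0'=\Omega\bar Y$, and $G_0'\to G_0$ is a loop map.

{\em Step 2: A tower of H-spaces.} We construct H-maps $\cdots\to G_1\to G_0$ of connected $p$-finite H-spaces such that
\[
  L_i=L\otimes_R\CC^*(G_i)\neq0.
\]
Put $G'_{i+1}=G_{i+1}\times_{G_i}G_i'$. This is a homotopy pullback of H-maps, so it is an H-space and both projections are H-maps. Each $G_i'$ is the homotopy fibre of $G_i\to Y$. As $Y$ is simply connected, $G_i'$ is connected and $\pi_1(G_i')\to\pi_1(G_i)$ is onto. So
\[
  I_i=\ker\bigl(\HH^*(G_i)\to\HH^*(G_i')\bigr)
\]
is concentrated in degrees $\geq2$. It is an ideal closed under Steenrod operations. By Lemma \ref{lem:radical} and Remark \ref{rmk:comm}(1), all its elements are nilpotent in $\HH(L_i)$.

If $I_i$ has no non-zero primitive element, put $G_{i+1}=G_i$. Otherwise choose one, say $u$, of degree $m\geq2$. It is represented by an H-map $G_i\to K_m$, and we let $G_{i+1}$ be the homotopy fibre. This is a connected $p$-finite H-space. The image of $\HH^{>0}(K_m)$ lies in $I_i$, so Proposition \ref{pro:EM} gives
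\[
  L_{i+1}=L_i\otimes_{\CC^*(K_m)}k\neq0.
\]
Each $I_i$ is countable, and its primitive elements pull back to primitive elements of the later $I_l$. We can therefore order the choices so that, for every $i$, each primitive element of $I_i$ vanishes on some later $G_l$.

{\em Step 3: The limit.} Put
\[
  A=\colim\CC^*(G_i),\qquad B=\colim\CC^*(G_i')=A\otimes_Rk.
\]
The multiplications of the H-spaces give compatible comultiplications on $\HH(A)$ and $\HH(B)$. A primitive element in the kernel of $\HH(A)\to\HH(B)$ comes from a primitive element of some $I_i$, so it is zero. By Lemma \ref{lem:MM}, $\HH(B)$ is free over $\HH(A)$. Hence $B$ is a non-empty direct sum of suspensions of $A$.

We have $L\otimes_RA=\colim L_i\neq0$ by Remark \ref{rmk:comm}(1). Therefore
\[
  (L\otimes_Rk)\otimes_RA=L\otimes_RB\neq0,
\]
and so $L\otimes_Rk\neq0$.
\end{proof}

\section{Main results}
\label{sec:main}

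This section determines when test modules exist, computes $d$, and proves the optimal Gap Theorem. The field $k$ is again arbitrary.

\begin{Theorem}
[Existence of test modules]
\label{thm:exist}
\mbox{}
\begin{enumerate}
\item Let $k$ have characteristic $p>0$, and let $R=\CC^*(Y;k)$ with $Y$ simply connected of finite type. Then $R$ has a test module if and only if $\HH(R)$ is a finitely generated algebra.

\item Let $k$ have characteristic $0$, and let $R$ be graded-commutative, for instance the minimal Sullivan model of a simply connected space of finite type. Then $R$ has a test module if and only if some extension
\[
  R_n=R\otimes_k\Lambda(e_1,\ldots,e_n),\qquad de_i\in R_{i-1},
\]
by variables of positive odd degree has finite dimensional cohomology.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $P$ be a test module, and take $L_P$ from Remark \ref{rmk:comm}(2). By \eqref{equ:inf}, $P\otimes k$ is a non-empty sum of suspensions of $k$. Since $L_P\otimes P=0$, we get
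\begin{equation}
\label{equ:Lk}
  L_P\otimes_Rk=0.
\end{equation}
Moreover, a compact $M$ with $L_P\otimes M=0$ is finitely built from $P$, so it has finite dimensional cohomology.

(1) Let $x_1,x_2,\ldots$ be homogeneous classes spanning $\HH^{>0}(Y;\BF_p)$. Form the cones $C_{x_i}$ over $R$ and put $Q_n=C_{x_1}\otimes\cdots\otimes C_{x_n}$. Note that $x_i^2$ acts as zero on $C_{x_i}$.

If $\HH(R)$ is finitely generated, it is generated by $x_1,\ldots,x_n$ for some $n$. Then $\HH(Q_n)$ is a finitely generated module on which these generators are nilpotent. So $Q_n$ is a test module.

Conversely, let $P$ be a test module, and suppose $L_P\otimes Q_n\neq0$ for all $n$. Since $Q_n$ is a retract of $Q_n\otimes Q_n^*\otimes Q_n$, the $R$-algebras
\[
  L_P\otimes\End_R(C_{x_1})\otimes\cdots\otimes\End_R(C_{x_n})
  \cong L_P\otimes Q_n\otimes Q_n^*
\]
are non-zero. So is their colimit $L$, and each $x_i$ is nilpotent in $L$. Put $R'=\CC^*(Y;\BF_p)$. Then $R=R'\otimes_{\BF_p}k$, and Theorem \ref{thm:nil} gives
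\[
  L\otimes_Rk=L\otimes_{R'}\BF_p\neq0.
\]
This contradicts \eqref{equ:Lk}.

Hence some $\HH(Q_n)$ is finite dimensional. Let $E\subseteq\HH(R)$ be the subalgebra generated by $x_1,\ldots,x_n$; it is noetherian. There are injections
\[
  \HH(Q_{i-1})/x_i\HH(Q_{i-1})\to\HH(Q_i).
\]
By descending induction and the graded Nakayama Lemma, $\HH(Q_i)$ is a finitely generated $E$-module for all $i\leq n$. The case $Q_0=R$ proves (1).

(2) An extension $R_n$ with finite dimensional cohomology is a test module. Conversely, let $P$ be a test module. Adjoin odd variables one at a time to kill cohomology classes of positive even degree. Each stage has cohomology of countable dimension, so we can arrange that $A=\bigcup_nR_n$ has $\HH^{2i}(A)=0$ for all $i>0$.

Consider a minimal augmented $A_\infty$-model of $A$, see \cite{Ka}. Its operation $m_r$ has degree $2-r$, so it sends $r$ odd classes to an even class of the augmentation ideal, that is, to zero. Thus $A$ is quasi-isomorphic to the augmented algebra $\HH(A)$, whose augmentation ideal has square zero. It follows that $A$ is an extension of $k$ by a sum of suspensions of $k$ in $\D(A)$, and hence in $\D(R)$.

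Now \eqref{equ:Lk} gives $L_P\otimes A=0$. By Remark \ref{rmk:comm}(1), $L_P\otimes R_n=0$ for some $n$. So $\HH(R_n)$ is finite dimensional.
\end{proof}

The constant $d$ is found by the tensor evaluation argument familiar from local algebra.

\begin{Theorem}
[Auslander-Buchsbaum Equality]
\label{thm:AB}
Let $R$ be commutative with a test module $P$. Then $\fd R$ is an integer and
\[
  \pcd P-\sup P=-\fd R.
\]
Every non-zero compact $M$ satisfies
\[
  \pcd M=\fd M-\fd R,
\]
and $\fd M=\sup M$ if $\sup M<\infty$.
\end{Theorem}

\begin{proof}
Since $R$ is commutative, it acts on $\RHom_R(k,R)$ through $k$. For compact $M$ this gives
\[
  \RHom_R(k,M)\cong\RHom_R(k,R)\otimes_RM\cong\RHom_R(k,R)\otimes_k(k\otimes_RM).
\]
So $\fd M=\fd R+\pcd M$. Lemma \ref{lem:sup} gives the last claim, and taking $M=P$ gives the first.
\end{proof}

\begin{Example}
Theorem \ref{thm:exist}(1) fails in characteristic zero. Let $R$ be free graded-commutative on $x,y,z$ of degrees $2,3,4$, with $dx=dy=0$ and $dz=xy$; cf.\ \cite{GHS}. Its cohomology has the basis $x^n$, $yz^n$ for $n\geq0$ and is not finitely generated. But adjoining $e_1,e_2$ with $de_1=x$ and $de_2=z-e_1y$ gives a test module with cohomology $\Lambda(y)$.
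\end{Example}

\begin{Example}
\label{exa:noncomm}
Let $R$ have zero differential, generators $x,w,u$ of degree $2$, and relations
\[
  xw=w^2=xu=wu=u^2=0,\qquad uw=-ux.
\]
All overlaps reduce to zero, so $x^n$, $wx^n$, $ux^n$ for $n\geq0$ form a basis. Let $M$ and $M'$ be the cones of right multiplication by $x$ and by $x+w$, viewed as morphisms $\Sigma^{-2}R\to R$. Both have $\pcd$ equal to $1$.

The first morphism is injective, with cokernel spanned by $1,w,u$. So $\sup M=2$. The second has kernel spanned by $u$ and cokernel spanned by $1,w,u,ux$. So $\sup M'=4$.

Thus $\pcd-\sup$ is not constant on left test modules, and the right module $P$ cannot be omitted from the hypotheses of \cite[thm.\ 4.5]{FJ}. Over the opposite algebra, $d$ depends on the choice of $P$.
\end{Example}

\begin{Theorem}
[Gap Theorem]
\label{thm:gap}
Let $M$ be in $\D^+(R)$, and let $P$ be a non-zero right module with $\amp P<\infty$. Suppose that the Betti numbers of $M$ have a gap of length $g\geq\amp P-1$ after $j$. Then
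\[
  \amp(P\otimes_RM)\geq g+1+(j-\inf M).
\]
If $P=R$, or if $R$ is commutative, then $P\otimes_RM$ is decomposable in $\D(R)$.
\end{Theorem}

\begin{proof}
We may assume $\inf P=0$. Tensor \eqref{equ:cells} with $P$ and consider the connecting morphism
\[
  P\otimes_RM_{>j}\to\Sigma(P\otimes_RM_{\leq j}).
\]
By \eqref{equ:inf}, its source has infimum $j+g+1$. Its target has supremum at most $j+\amp P-1\leq j+g$. By Lemma \ref{lem:sup} the morphism is zero in $\D(k)$, and also in $\D(R)$ in the two cases named. So
\[
  P\otimes_RM\cong(P\otimes_RM_{\leq j})\oplus(P\otimes_RM_{>j}).
\]
By \eqref{equ:inf} the summands have infima $\inf M$ and $j+g+1$. Both claims follow.
\end{proof}

\begin{Corollary}
[Gap Theorem for Bass numbers]
\label{cor:Bass}
Suppose that the Bass numbers of $R$ have a gap of length $g$.
\begin{enumerate}
\item If $\sup R<\infty$, then $g\leq\sup R-2$.
\item If $R$ is commutative, then $g\leq\amp P-2$ for every test module $P$.
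\end{enumerate}
\end{Corollary}

\begin{proof}
(1) The right module $D=\Hom_k(R,k)$ is bounded and indecomposable, and $\beta^{-i}(D)=\mu^i(R)$. Apply Theorem \ref{thm:gap} over the opposite algebra.

(2) Passing to a summand and suspending, we may assume that $P$ is indecomposable with $\inf P=0$. Its dual $P^*$ is an indecomposable test module, being a retract of $P^*\otimes P\otimes P^*$. Choose a morphism $R\to P$ which is non-zero on $\HH^0$. Its fibre has infimum $\geq1$, so dualizing gives a triangle $P^*\to R\to N\to$ with $N$ compact and $\pcd N\leq-1$. Put
\[
  T=\colim(R\to N\to N^{\otimes2}\to\cdots),
\]
and let $\Gamma$ be the fibre of $R\to T$. Then $\Gamma$ is a colimit of iterated extensions of the modules $P^*\otimes N^{\otimes i}$. These have finite dimensional cohomology in degrees $\leq\sup P^*-i$. So $\HH(\Gamma)$ is bounded above and finite dimensional in each degree.

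The morphism $R\to N$ becomes zero after applying $k\otimes-$, so $k\otimes T=0$. As $P^*$ is finitely built from $k$, we get $\RHom_R(P,T)=P^*\otimes T=0$. As $k$ is a summand of $k\otimes P$, adjunction gives $\RHom_R(k,T)=0$ too.

Put $D=\Hom_k(\Gamma,k)\in\D^+(R)$. For $X=k$ and for $X=P$ we obtain
\[
  \RHom_R(X,R)\cong\RHom_R(X,\Gamma)\cong\Hom_k(X\otimes D,k).
\]
Hence $\beta^{-i}(D)=\mu^i(R)$, and $P\otimes D$ is indecomposable. Theorem \ref{thm:gap} now excludes $g\geq\amp P-1$.
\end{proof}

\begin{Remark}
These bounds are optimal. Let $s\geq2$ and $P=R=\HH^*(S^s;k)$. The Betti numbers of $M=k$ lie in the degrees $0,s-1,2(s-1),\ldots$. They have gaps of length $s-2$ while $\amp M=0$, so the threshold in Theorem \ref{thm:gap} cannot be lowered. For $j\geq0$ and $g\geq s-1$, the module $M=R\oplus\Sigma^{-j}R\oplus\Sigma^{-j-g-1}k$ gives equality in the theorem.

For $R=\HH^*(S^s\vee S^s;k)$, the module $\Hom_k(R,k)$ has two generators in degree $-s$ and three relations in degree $0$. Its first two non-zero Betti numbers therefore lie in degrees $-s$ and $-1$. So the Bass numbers of $R$ have a gap of length $\sup R-2$.
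\end{Remark}

\section{Topology}
\label{sec:topology}

This section states the consequences for fibrations.

\begin{Setup}
Let $F\to X\to Y$ be a fibration of non-empty spaces, with $X$ and $Y$ of finite type and $Y$ simply connected. Put $\hd Z=\sup\CC^*(Z;k)$. Write $R=\CC^*(Y;k)$, $M=\CC^*(X;k)$, and $\fd Y=\fd R$. By Remark \ref{rmk:comm}(3), $k\otimes_RM\cong\CC^*(F;k)$.
\end{Setup}

\begin{Theorem}
[Finite generation and additivity]
\label{thm:fibration}
Suppose that $\hd F$ and $\hd X$ are finite. Then
\[
  \hd X=\hd F+\fd Y.
\]
If $k$ has positive characteristic, then $\HH^*(Y;k)$ is a finitely generated algebra.
\end{Theorem}

\begin{proof}
Since $\pcd M=\hd F<\infty$, the module $M$ is compact by \cite[prop.\ 2.3]{FJ}. Since $\sup M=\hd X<\infty$, it is a test module. Apply Theorems \ref{thm:AB} and \ref{thm:exist}(1).
\end{proof}

\begin{Remark}
The two additivity formulas of \cite[thm.\ 5.5]{FJ} are the cases $\hd Y<\infty$ and $\hd\Omega Y<\infty$. In these cases $\fd Y$ equals $\hd Y$ and $-\hd\Omega Y$, respectively. For the path fibration, the last statement of Theorem \ref{thm:fibration} is the finite generation theorem of \cite{DW} for connected $p$-compact groups.
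\end{Remark}

\begin{Theorem}
[Gap]
\mbox{}
\begin{enumerate}
\item If the Betti numbers of $F$ have a gap of length $g\geq\hd Y-1$ after $j$, then $\hd X\geq j+g+1$.
\item If the Betti numbers of $\Omega Y$ have a gap of length $g\geq\hd X-1$ after $j$, then $\hd F\geq j+g+1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Apply Theorem \ref{thm:gap} to the tensor products $R\otimes_RM$ and $M\otimes_Rk$, respectively. The Betti numbers of the modules $M$ and $k$ are those of the spaces $F$ and $\Omega Y$.
\end{proof}

\end{document}
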